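\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Contradictory retrodictions of recorded results and ordered consistency\\
in the history approach to quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for a closed system in a pure state containing an idle degree of freedom, every nontrivial retrodiction made with certainty is contradicted in every run once the final datum is suitably refined. This includes the inference from a pointer reading to the measured value. Six spins $1/2$ give an example involving only Stern--Gerlach properties. We also characterise Kent's ordered consistent sets among those which commute or contain no certain event. The usual descriptions of a measurement and of two coin tosses are not ordered.
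\end{abstract}

\maketitle

\section{Introduction}

In the history approach, what can be inferred about the past depends on the consistent set in which the inference is made. Griffiths~\cite{GRIFFITHS} noticed that the same data can imply non--commuting properties in different sets. Kent~\cite{KENT} found that they can even imply orthogonal ones, the underlying algebra being that of the three--box example of Aharonov and Vaidman~\cite{AV}. Peruzzi and Rimini~\cite{PR} then realised this situation with a spin 1. For special directions of the apparatuses, one final outcome, of probability at most $1/9$, implies both $s_{\bf m}=+1$ and $s_{\bf m}=-1$ at an earlier time. We follow them in calling such retrodictions {\em contradictory}.\footnote{Kent's word is ``contrary''. The two retrodictions always belong to different consistent sets.} Related spin examples are found in Refs.~\cite{CABELLO,MP}. More recently, Zampeli, Pavlou and Wallden~\cite{ZPW} obtained conflicting inferences for a macroscopic wave packet. They use continuously monitored histories and their negations, which lie outside the formalism of projective decompositions considered here.

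Griffiths and Hartle~\cite{GRH} answered that propositions from different sets must not be compared. Kent~\cite{KENT2} proposed instead to admit only {\em ordered\/} consistent sets, whose probabilities respect subspace inclusion, and gave sufficient conditions for a set to be ordered. A weaker criterion was later put forward by Wallden~\cite{WALLDEN}. Peruzzi and Rimini argued from their example that a quasiclassical domain need not be ordered. Whether ordered sets suffice for familiar physics is left open in Refs.~\cite{KENT2,KENT3}, and we know of no characterisation of these sets.

In the spin--1 example the conflict arises in a minority of the runs, and it concerns a quantity which was never measured. One might therefore hope that inferences supported by a record are safe. We shall prove that they are not, and that the conflict can be made to occur in every run. Section II gives spin examples. Section III determines, for an arbitrary system with an idle degree of freedom, which pasts can be retrodicted and which retrodictions can be contradicted. Section IV applies this to the classification of ordered sets, and section V discusses the scope of the results.

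\section{Contradictory retrodictions for spin systems}

Let $\psi$ be the normalised initial state of a closed system. A set $\cal S$ of histories is specified by finite decompositions $\{P^k_a\}$ of the identity into Heisenberg projections, at times $t_1<\dots<t_n$. To the history $\alpha=(\alpha_1,\dots,\alpha_n)$ there corresponds the branch vector
\begin{equation}
v_\alpha=P^n_{\alpha_n}\cdots P^1_{\alpha_1}\psi .
\end{equation}
We call $\cal S$ consistent if these vectors are mutually orthogonal, which is the medium decoherence condition~\cite{GH}. The probability of $\alpha$ is then $\|v_\alpha\|^2$. Since $\sum_aP^k_a=1$, the following rule holds.
\begin{itemize}
\item[$(*)$] If times are omitted or alternatives are merged, each new branch vector is the sum of the old ones compatible with it. Consistency is thus preserved and probabilities add.
\end{itemize}
A single history $H=(P_1,\dots,P_n)$ is consistent if it belongs to a consistent set. By $(*)$ this means that the set built from the decompositions $\{P_k,1-P_k\}$ is consistent. We write $p(H)$ for its probability and $q(P)=\|P\psi\|^2$. A projection is {\em null\/} if $q(P)=0$ and {\em certain\/} if $q(P)=1$.

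Let the datum at time $t_2$ be a non--null projection $F$. A property $Q$ at time $t_1$ is retrodicted with certainty from $F$, in some consistent set, if and only if
\begin{equation}
F(1-Q)\psi=0 . \label{retro}
\end{equation}
Necessity follows from $(*)$. Conversely, under (\ref{retro}) the set built from $\{Q,1-Q\}$ and $\{F,1-F\}$ has the branch vectors $0$, $F\psi$, $(1-F)Q\psi$ and $(1-Q)\psi$, which are orthogonal. For $F=|f\rangle\langle f|$ and $Q=|m\rangle\langle m|$, with unit vectors $f$ and $m$, the condition is that of Ref.~\cite{KENT},
\begin{equation}
\frac{\langle f|m\rangle\langle m|\psi\rangle}{\langle f|\psi\rangle}=1 . \label{ratio}
\end{equation}

Two consequences of (\ref{retro}) will be used. First, a retrodiction from $F$ remains valid for every non--null finer datum $F'\le F$. Second, if orthogonal properties $Q_1$ and $Q_2$ are both retrodicted from $F$, then $3F\psi=F(2Q_1+2Q_2-1)\psi$. The operator in parentheses is unitary, so the familiar limit
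\begin{equation}
q(F)\le 1/9 \label{ninth}
\end{equation}
holds in full generality for a single datum.

Consider now two non--interacting spins $1/2$ in the singlet state
\begin{equation}
\psi=\big(|{\up}\rangle|{\dn}\rangle-|{\dn}\rangle|{\up}\rangle\big)/\sqrt2 .
\end{equation}
The arrows refer to $s_z$, and $|\tau\rangle=(|{\up}\rangle+\tau|{\dn}\rangle)/\sqrt2$, with $\tau=\pm$, will denote the eigenstates of $s_x$. The second spin is a perfect record of $s_z^{(1)}$. From $s_z^{(2)}=+\frac12$ at $t_2$ one retrodicts $s_z^{(1)}=-\frac12$ at $t_1$, whatever else is found at $t_2$. Suppose that one also finds $s^{(1)}_{\bf n}=+\frac12$, with ${\bf n}=(-\frac45,0,\frac35)$, and take
\begin{equation}
f=\frac{2|{\up}\rangle-|{\dn}\rangle}{\sqrt5}\,|{\up}\rangle ,\qquad m=|{\up}\rangle|+\rangle .
\end{equation}
Then $\langle f|m\rangle=\sqrt{2/5}$, $\langle m|\psi\rangle=1/2$ and $\langle f|\psi\rangle=1/\sqrt{10}$, so that (\ref{ratio}) holds. From this datum, of probability $1/10$, one also retrodicts with certainty the property ``$s_z^{(1)}=+\frac12$ and $s_x^{(2)}=+\frac12$''. The recorded result is contradicted.

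To obtain the same effect for every outcome, add four spins in the state $|{\up}\rangle$. At $t_2$ measure $s_z$ on spin 2 and $s_x$ on the other five. Each of the 64 outcomes
\begin{equation}
f=|\tau_1\rangle|\sigma\rangle|\tau_3\rangle|\tau_4\rangle|\tau_5\rangle|\tau_6\rangle ,\qquad \sigma={\up},{\dn},
\end{equation}
has probability $1/64$ and implies that spin 1 was opposite to $\sigma$ at $t_1$. Take
\begin{equation}
m=|\sigma\rangle|{-\tau_1}\rangle\bigotimes_{j=3}^{6}\Big(\cos\frac\theta2\,|{\up}\rangle+\tau_j\sin\frac\theta2\,|{\dn}\rangle\Big).
\end{equation}
The ratio in (\ref{ratio}) factorises. The singlet contributes $\frac12$ for all $\sigma$ and $\tau_1$, and each added spin contributes $\frac12(1+\cos\theta+\sin\theta)$. The condition is therefore
\begin{equation}
\Big(\frac{1+\cos\theta+\sin\theta}{2}\Big)^4=2 .
\end{equation}
The left--hand side equals $1$ at $\theta=0$ and $(17+12\sqrt2)/16>2$ at $\theta=\pi/4$, so a solution exists. Thus in every run one retrodicts with certainty both the recorded value of $s_z^{(1)}$ and a state in which $s_z^{(1)}$ has the opposite value. All the properties involved are values of components of single spins.\footnote{Auxiliary spins were used by Vaidman, Aharonov and Albert~\cite{VAA} to obtain retrodictions of non--commuting quantities for every final outcome. Kent's construction~\cite{KENT}, applied to each of nine equally likely outcomes, would also give some contradictory pair in every run. The point here is that one member of the pair is prescribed, namely the recorded result. As in Refs.~\cite{KENT,PR}, the sets used for an outcome $F$ end with the alternatives $F$ and $1-F$.}

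Two added spins suffice if $m$ may be entangled. Choose the sign of the outcome vector $f$ so that $\langle f|\psi\rangle=\frac14$, and let $P$ project spin 1 onto $|\sigma\rangle$. Then $\langle f|P\psi\rangle=0$ and $\|P\psi\|^2=\|Pf\|^2=\frac12$. Hence $m=P(\psi+f)$ is a unit vector with $\langle f|m\rangle=\langle m|\psi\rangle=\frac12$, and (\ref{ratio}) holds. No smaller number of spins $1/2$ gives contradictory retrodictions in every run. Indeed a projective measurement on three of them has at most eight outcomes, one of which violates (\ref{ninth}).

\section{Contradictory retrodictions for arbitrary systems}

Let $H=(P_1,\dots,P_n)$ be any sequence of projections, and put $q_k=q(P_k)$. We write $H'\le H$, and call $H'$ a {\em sub--history\/} of $H$, if $P'_k\le P_k$ for all $k$. By a {\em chain\/} for $H$ we mean non--zero vectors $\phi_0=\psi,\phi_1,\dots,\phi_n$ such that
\begin{equation}
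\phi_k\in\ran P_k\quad(k\ge1),\qquad
\langle\phi_j|\phi_k\rangle=p_k\quad(0\le j\le k\le n) \label{chain}
\end{equation}
for some positive numbers $p_k$.

Given a chain, let $P'_k$ project onto $\phi_k$, and set $d_k=\phi_{k-1}-\phi_k$. By (\ref{chain}), $P'_k\phi_{k-1}=\phi_k$ and $\langle\phi_j|d_k\rangle=0$ for $j\ge k$. In the set built from the $\{P'_k,1-P'_k\}$, the vector $\phi_{k-1}$ therefore splits at time $t_k$ into $\phi_k$ and $d_k$, and $d_k$ is annihilated by all later $P'_j$. Apart from zero vectors, the branch vectors are $d_1,\dots,d_n,\phi_n$, and they are orthogonal. So {\em a chain defines a consistent sub--history of probability $p_n$, which is retrodicted with certainty from its last property}.

The role of the added spins will be played by a {\em spectator}. We say that the system has one if
\begin{equation}
{\cal H}={\cal H}_0\otimes{\cal K},\qquad \psi=\psi_0\otimes\chi ,
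\end{equation}
with $\cal K$ infinite--dimensional, and the given projections act on ${\cal H}_0$ only. An uncoupled oscillator is an example. Each construction below uses only finitely many dimensions of $\cal K$. Vectors in ${\cal H}_0\otimes\chi^\perp$ will be called {\em idle}. They are orthogonal to all vectors obtained from $\psi$ by means of the given projections.

Idle vectors allow one to adjust scalar products. Let $L_1,\dots,L_n$ be projections acting on ${\cal H}_0$, and let $g_{jk}$, $j<k$, be complex numbers which vanish whenever $L_jL_k=0$. For each pair with $L_jL_k\ne0$, fix unit vectors $x_{jk}$ and $x_{kj}$ of ${\cal H}_0$, in the ranges of $L_j$ and $L_k$ respectively, with $\kappa_{jk}=\langle x_{jk}|x_{kj}\rangle>0$. Fix also orthonormal vectors $\chi_{jk}\perp\chi$. For each $g_{jk}\neq0$, include in $\eta_j$ and $\eta_k$ the respective terms
\begin{equation}
\sqrt{|g_{jk}|/\kappa_{jk}}\;x_{jk}\otimes\chi_{jk},\qquad
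\frac{g_{jk}}{|g_{jk}|}\sqrt{|g_{jk}|/\kappa_{jk}}\;x_{kj}\otimes\chi_{jk}.
\end{equation}
This gives idle vectors with
\begin{equation}
\eta_k\in\ran L_k,\qquad \langle\eta_j|\eta_k\rangle=g_{jk},\qquad \|\eta_k\|^2\le c\,\max_{j<l}|g_{jl}| , \label{idle}
\end{equation}
where $c$ depends only on the $L_k$. If $L_k\ne0$, the norm of $\eta_k$ can be raised at will, without changing the $g_{jk}$, by adding a term along a new direction of $\cal K$.

Suppose now that no $P_k$ is null and that no two of them are orthogonal. For a large integer $N$ put
\begin{equation}
p_k=q_nN^{-k/n},\qquad \phi_k=\frac{p_k}{q_k}\,P_k\psi+\sqrt{p_k}\,\eta_k \qquad(k\geq1),
\end{equation}
with idle $\eta_k\in\ran P_k$. Then $\langle\psi|\phi_k\rangle=p_k$, and the remaining conditions (\ref{chain}) read
\begin{equation}
\|\eta_k\|^2=1-\frac{p_k}{q_k},\qquad
\langle\eta_j|\eta_k\rangle=\sqrt{\frac{p_k}{p_j}}-\frac{\sqrt{p_jp_k}}{q_jq_k}\,\langle P_j\psi|P_k\psi\rangle\quad(j<k).
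\end{equation}
As $N\to\infty$ the required norms tend to one and the required scalar products tend to zero. By (\ref{idle}) they can all be realised when $N$ is large enough, and we have a chain.

The last vector of this chain, normalised, is $u/\sqrt N+\eta_n$, where $u=P_n\psi/\sqrt{q_n}$ and $\|\eta_n\|^2=1-1/N$. All the $\eta_k$ lie in ${\cal H}_0\otimes{\cal K}_1$ for some finite--dimensional ${\cal K}_1\perp\chi$. Identify ${\cal K}_1\otimes{\mathbb C}^{N-1}$ with a subspace of $\chi^\perp$. In ${\mathbb C}^{N-1}$ take unit vectors $\omega_1,\dots,\omega_N$ pointing to the vertices of a regular simplex, so that their mutual scalar products are $-1/(N-1)$. For each $l$, the substitution $\eta_k\to\eta_k\otimes\omega_l$ produces another chain. The last vectors of these $N$ chains, normalised, are
\begin{equation}
f_l=u/\sqrt N+\eta_n\otimes\omega_l .
\end{equation}
They lie in $\ran P_n$, they are orthonormal, and each has probability $q_n/N$. The remainder $P_n-\sum_l|f_l\rangle\langle f_l|$ is therefore null.

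Conversely, let $H'\le H$ be consistent. Rule $(*)$ gives
\begin{equation}
p(H')\le\|P'_k\psi\|^2\le q_k,\qquad p(H')\le\|P'_kP'_j\psi\|^2\quad(j<k). \label{upper}
\end{equation}
Since $P'_kP'_j=P'_kP_kP_jP'_j$, we have $p(H')=0$ if $H$ contains a null projection or an orthogonal pair. We have shown that (i) implies (iii) and that (ii) implies (i) in the following statement, while (iii) clearly implies (ii).

\begin{theorem}\label{past}
For a system with a spectator and any sequence of projections $H=(P_1,\dots,P_n)$, the following are equivalent.

\noindent{\rm(i)} No $P_k$ is null and no two of them are orthogonal.

\noindent{\rm(ii)} $H$ has a consistent sub--history of non--zero probability.

\noindent{\rm(iii)} $P_n$ is not null, and it can be resolved into finitely many orthogonal outcomes such that, from each non--null outcome, one retrodicts with certainty in one consistent set properties $P'_1\le P_1,\dots,P'_{n-1}\le P_{n-1}$.
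\end{theorem}

Let us apply this to a datum $F$ from which $1-P$ is retrodicted with certainty, so that $FP\psi=0$. We call this retrodiction {\em trivial\/} if $P\psi=0$ or $FP=0$. In the first case the datum is not needed, and in the second the initial state is not needed. Every non--null $F'\le F$ still implies $1-P$, and a property contradicts $1-P$ exactly when it is contained in $P$. Theorem~\ref{past} for $H=(P,F)$ thus decides whether the retrodiction can be contradicted.

When $P$ and $F$ commute we can also find the best probability of a single outcome. Let the retrodiction be nontrivial, let $F'\le F$ imply $P'\le P$, and put $w=F'\psi$ and $p=\|w\|^2$. We have $\langle w|\psi\rangle=\langle w|P'\psi\rangle=p$ and $\langle w|P\psi\rangle=0$, and $(1-P)w$ lies in $\ran F$. Hence
\begin{align}
p&=\langle(1-P)w|F\psi\rangle\le\|(1-P)w\|\sqrt{q(F)},\\
p&=\langle Pw|(P'-\tfrac12)P\psi\rangle\le\tfrac12\|Pw\|\sqrt{q(P)} .
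\end{align}
Inserting these bounds in $p=\|Pw\|^2+\|(1-P)w\|^2$ gives
\begin{equation}
p\le p_*=\frac{q(P)\,q(F)}{q(P)+4q(F)}\,. \label{best}
\end{equation}
To attain it, take a unit vector $x\in\ran PF$. The vectors $x$, $P\psi$ and $F\psi$ are mutually orthogonal, and $x\perp\psi$. It follows that
\begin{equation}
\phi_1=\tfrac12\big(P\psi+\sqrt{q(P)}\,x\big),\qquad
\phi_2=p_*\Big(\frac{F\psi}{q(F)}+\frac{2x}{\sqrt{q(P)}}\Big)
\end{equation}
form a chain with $p_1=q(P)/2$ and $p_2=p_*$. We collect these conclusions.

\begin{theorem}\label{contra}
Let $1-P$ be retrodicted with certainty from $F$. If the retrodiction is trivial, no finer datum contradicts it. If it is nontrivial and there is a spectator, $F$ can be resolved into finitely many outcomes such that every non--null outcome implies with certainty both $1-P$ and a property orthogonal to $1-P$. For a nontrivial retrodiction with $PF=FP$, the largest probability of a single such outcome is $p_*$, with or without a spectator.
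\end{theorem}

For the singlet $p_*=1/10$, so the first example of section II is optimal.

Theorem~\ref{contra} covers ordinary measurements. Let $A_a$ be the eigenprojections of the measured quantity at $t_1$. Let the evolution from $t_1$ to $t_2$ be $\sum_bA_b\otimes U_b$, with unitary $U_b$ acting on the apparatus, and let $\Pi_a\neq0$ describe the pointer positions. In the Heisenberg picture the reading $a$ is
\begin{equation}
F_a=\sum_bA_b\otimes U_b^\dagger\Pi_aU_b . \label{pointer}
\end{equation}
It commutes with every $A_b$ and is orthogonal to none of them. For a reliable pointer $F_a(1-A_a)\psi=0$, and this retrodiction is nontrivial unless the result was certain beforehand. Hence, in the presence of a spectator, any such measurement with an uncertain result admits a refinement of its final data for which the recorded value is contradicted with total probability one.

\section{Ordered consistent sets}

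Following Kent~\cite{KENT2}, a consistent history $H$ is {\em ordered\/} if $p(H')\le p(H)$ for every consistent $H'\le H$, and $p(H')\ge p(H)$ for every consistent $H'\ge H$. A consistent set is ordered if all its histories $\alpha$ are. Kent also compares histories with different times, by inserting identities. This makes no difference, because by $(*)$ dropping the extra times of a sub--history cannot lower its probability. His Lemmas 1 and 2 establish that a consistent history is ordered if one of its projections is contained in all the others, or if two of them are orthogonal.

Let $\cal S$ be a consistent set for a system with a spectator. We examine its histories in three steps.

{\em Histories of zero probability.} Such a history is ordered exactly when it has no consistent sub--history of non--zero probability. By Theorem~\ref{past}, this happens exactly when it contains a null projection or an orthogonal pair.

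{\em Stable histories.} Let $H=(P_1,\dots,P_n)$ have branch vector $v$ and probability $p>0$. By consistency $\langle v|\psi\rangle=p$. We call $H$ {\em stable\/} if $P_kv=v$ for all $k$, as is always the case when the projections of $\cal S$ commute. For stable $H$ and consistent $H'\ge H$ we have
\begin{equation}
p=\langle v|P'_n\cdots P'_1\psi\rangle\le\sqrt{p\;p(H')}\,, \label{super}
\end{equation}
so only sub--histories can violate the ordering. If $P_k\psi=v$ for some $k$, they cannot do so either, by (\ref{upper}).

Suppose instead that all the vectors $w_k=P_k\psi-v$ are non--zero. They satisfy $w_k\in\ran P_k$, $w_k\perp v$ and $\langle\psi|w_k\rangle=\|w_k\|^2=q_k-p$. For positive $\epsilon$ and $\lambda$ put
\begin{equation}
p_k=(1+\epsilon)^2p+(n+1-k)\lambda\epsilon^2,\qquad
s_k=\frac{p_k-(1+\epsilon)p}{q_k-p},\qquad
\phi_k=(1+\epsilon)v+s_kw_k+\eta_k .
\end{equation}
Writing $v=v_0\otimes\chi$, we take the $\eta_k$ in $v_0\otimes\chi^\perp$. They then lie in the ranges of all the $P_k$, and they can be given any positive semidefinite Gram matrix. We have $\langle\psi|\phi_k\rangle=p_k$, and the other conditions (\ref{chain}) become
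\begin{equation}
\langle\eta_j|\eta_k\rangle=\lambda\epsilon^2M_{jk}-s_js_k\langle w_j|w_k\rangle,\qquad M_{jk}=n+1-\max(j,k). \label{gram}
\end{equation}
The matrix $M$ is positive definite, its quadratic form being $\sum_l|z_1+\dots+z_l|^2$. As $\epsilon\to0$, the ratio $s_k/\epsilon$ tends to $p/(q_k-p)$, which does not depend on $\lambda$. So the matrix (\ref{gram}) is positive definite if we choose first $\lambda$ large and then $\epsilon$ small. We obtain a chain with $p_n>p$. Therefore a stable history is ordered if and only if $P_k\psi=v$ for some $k$.

{\em Ordering forces stability.} Assume that $\cal S$ is ordered and contains no certain projection. We prove by induction on $k$ that
\begin{equation}
P^k_{\alpha_k}v_\alpha=v_\alpha\quad\hbox{for all }\alpha. \label{stable}
\end{equation}
Suppose this is known at all times before $t_k$, and fix an alternative $a$ at $t_k$. Since $P^k_a$ is not certain, there is a history $\gamma$ with $\gamma_k\ne a$ and $v_\gamma\ne0$. At each time $t_j$ list the alternatives so that $\gamma_j$ comes last, and arrange the histories with $\alpha_k=a$ lexicographically. We make a second induction along this arrangement. Thus we take $\alpha$ with $\alpha_k=a$, and assume (\ref{stable}) for the histories which precede it.

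Write $v=v_\alpha$, $P_j=P^j_{\alpha_j}$ and $Q_j=1-P_j$. Assign each history $\beta\ne\alpha$ to the time $t_k$ if $\beta_k\ne a$, and otherwise to the first time at which it differs from $\alpha$. Let $r_j$ be the sum of the $v_\beta$ assigned to $t_j$. Then $\psi=v+\sum_jr_j$ is an orthogonal decomposition, and by $(*)$
\begin{equation}
r_j=P_kQ_jP_{j-1}\cdots P_1\psi\quad(j<k),\qquad r_k=Q_k\psi,\qquad r_j=Q_jP_{j-1}\cdots P_1\psi\quad(j>k).
\end{equation}
In all cases $r_j\in\ran Q_j$. For $j<k$ this follows from the first induction hypothesis, applied to each $v_\beta$ in the sum. The indices $j\ne k$ fall into two classes.
\begin{itemize}
\item[(I)] Either $j<k$, or $j>k$ and $\alpha_j=\gamma_j$. Then $Q_kr_j=0$. For $j<k$ this is evident. For $j>k$ it holds because every $\beta$ contributing to $r_j$ has $\beta_k=a$ and precedes $\alpha$.
\item[(II)] $j>k$ and $\alpha_j\ne\gamma_j$. Then $z_j=Q_jQ_k\psi$ is a sum of some of the branch vectors contained in $r_k$, among them $v_\gamma$. Hence $\langle r_k|z_j\rangle=\|z_j\|^2>0$, while $z_j$ is orthogonal to $v$ and to every $r_l$ with $l\ne k$.
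\end{itemize}
Let $y=Q_kv$. For small $\epsilon>0$ define vectors $r'_j\in\ran Q_j$ by
\begin{equation}
r'_k=r_k+\epsilon y,\qquad r'_j=r_j\ \ \hbox{in class (I)},\qquad
r'_j=r_j-\epsilon\,\frac{\langle y|r_j\rangle}{\|z_j\|^2}\,z_j\ \ \hbox{in class (II)} .
\end{equation}
By the properties just listed, the terms of first order cancel in $\langle r'_j|r'_l\rangle$ for all $j\ne l$. These scalar products are thus $O(\epsilon^2)$, and they vanish whenever $Q_jQ_l=0$. By (\ref{idle}) there are idle $\eta_j\in\ran Q_j$, of norm $O(\epsilon)$, such that the vectors $r'_j+\eta_j$ are exactly orthogonal.

Let $1-P'_j$ project onto the span of $r'_j+\eta_j$. Then $P'_j\ge P_j$, and the $P'_j$ commute, so they form a consistent history $H'$. Its probability is the squared distance of $\psi$ from the span of all the $r'_j+\eta_j$. Therefore
\begin{equation}
p(H')\le\Big\|\psi-\sum_j(r'_j+\eta_j)\Big\|^2=\|v\|^2-2\epsilon\|y\|^2+O(\epsilon^2).
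\end{equation}
Since $\alpha$ is ordered, $y=0$. This completes both inductions, and the three steps together give the classification.

\begin{theorem}\label{ordered}
Let $\cal S$ be a consistent set for a system with a spectator. Suppose either that its projections commute or that none of them is certain. Then $\cal S$ is ordered if and only if the following two conditions hold.

\noindent{\rm(a)} For each history of non--zero probability, the branch vector lies in the ranges of all its projections, and equals $P_k\psi$ for one of them.

\noindent{\rm(b)} Each history of zero probability contains a null projection or two orthogonal projections.
\end{theorem}

Condition (a) requires that in every possible history a single event imply all the others. Condition (b) requires that every impossible combination of possible events be already excluded by an operator identity. We draw two consequences.

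First, {\em a set as in Theorem~\ref{ordered} is not ordered if at least two of its times have uncertain outcomes and no two non--null projections at different times are orthogonal}. Indeed, by (b) every history made of non--null projections would have non--zero probability. Take one of them, and any of its projections $P_k$. Changing the outcome at an uncertain time other than $t_k$ gives a second possible history containing $P_k$, so that $q_k>p$, against (a). This applies to uncertain readings of two distinct instruments, however they are correlated. It also applies to the set $\{A_a\},\{F_a\}$ describing the measurement (\ref{pointer}), when the result is uncertain.

Second, let the system have a spectator and let $\cal S$ contain no null projection. Then {\em $\cal S$ and all the sets obtained from it by omitting times are ordered if and only if any two of its projections are nested or orthogonal}. Sufficiency follows from Kent's lemmas. For necessity, note that a certain projection must now be the identity, and can be ignored. Let $P$ and $Q$ be non--orthogonal projections at two times, $P$ being the earlier, and apply Theorem~\ref{ordered} to these times alone. By (b) the history $(P,Q)$ has non--zero probability, and by (a) its branch vector is $P\psi$ or $Q\psi$. In the first case all the other histories containing $P$ have zero probability. By (b), $P$ is then orthogonal to every alternative to $Q$, that is, $P\le Q$. In the second case $Q\le P$ by the same argument.

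Spin systems show that the violations are not small. Let $n$ spins be prepared in $|+\rangle$, and let the alternatives at $t_k$ be the values of $s_z^{(k)}$. This describes $n$ tosses of a fair coin, and the history $H$ in which all the spins are up has probability $2^{-n}$. For $n=2$, with no spectator,
\begin{equation}
\phi_1=\tfrac{3}{10}\,|{\up}\rangle\big(2|{\up}\rangle+|{\dn}\rangle\big),\qquad
\phi_2=\tfrac{3}{26}\,\big(5|{\up}\rangle+|{\dn}\rangle\big)|{\up}\rangle
\end{equation}
is a chain with $p_1=9/20$ and $p_2=9/26$, which exceeds $1/4$. For general $n$, with a spectator, take
\begin{equation}
p_k=\frac1{4k+1},\qquad \phi_k=p_k\,(2P_k\psi+\eta_k),\qquad \eta_k\in|{\up}\cdots{\up}\rangle\otimes\chi^\perp .
\end{equation}
Conditions (\ref{chain}) reduce to $\langle\eta_j|\eta_k\rangle=4\min(j,k)-\delta_{jk}$. With $Z_k=z_k+\dots+z_n$ and $Z_{n+1}=0$, the quadratic form of this matrix is $4\sum_k|Z_k|^2-\sum_k|Z_k-Z_{k+1}|^2\ge0$, so the $\eta_k$ exist. A history of probability $2^{-n}$ thus contains a consistent sub--history of probability $1/(4n+1)$.

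The hypothesis on the projections in Theorem~\ref{ordered} cannot be dropped. Insert between two tosses a time at which the alternatives are the values of $s_x^{(2)}$, one of which is certain. The new set is consistent, and its histories of zero probability contain a null projection. Each of the other histories $(P_1,P_2,P_3)$ has probability $\frac14$ and violates (a). Yet it is ordered. Since $P_2P_3P_2=\frac12P_2$, its sub--histories have probability at most $\frac12q(P_1)=\frac14$. In any larger consistent history the middle projection is certain, so it can be omitted by $(*)$, and (\ref{super}) applies.

\section{Conclusions}

Theorem~\ref{contra} replaces the spin--1 example of Ref.~\cite{PR} by a general statement. In a system with a spectator, every nontrivial retrodiction can be contradicted, even when it rests on a perfect record, and this can be arranged for every outcome at once. The limit $1/9$ constrains each outcome separately, but not their total probability. The contradicting property depends on the outcome, and it asserts more than the opposite value of the measured quantity. In the general construction the refined data are entangled with the spectator. The six--spin example shows that Stern--Gerlach properties can suffice.

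Theorem~\ref{ordered} answers Kent's question for the standard idealisations of familiar physics: neither the description of a measurement nor that of two coin tosses is an ordered set. A commuting set can always be made ordered by appending the joint spectral decomposition of its projections as a last time, but the property can then be lost when that time is ignored. If the criterion is to survive the omission of times, it admits, among sets without null projections, only those whose projections are nested or orthogonal. It therefore removes contradictory retrodictions at the price of excluding these ordinary descriptions.

We have assumed exact consistency and a pure initial state. The second assumption matters, since for the maximally mixed state in dimension $d$ the probability ${\rm Tr}(QP)/d$ is monotone in $P$ and $Q$, and every two--time set is ordered. Finally, none of these results is a contradiction within a single consistent set. They show that the prohibition on combining different sets~\cite{GRH} is needed even to protect the inference from a pointer reading to the value which was measured.

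\end{document}
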